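\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\title[The threshold case of the Hardy-Sobolev inequality]{Extremals for the Hardy-Sobolev inequality on manifolds: the threshold case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheikh Ali proved that if the optimal Hardy-Sobolev inequality on a closed manifold has no extremal, then its second best constant equals a threshold given by the scalar curvature or by the mass. We prove further necessary conditions in every dimension $n\geq3$, and we determine exactly which germs of metrics at the singular point are compatible with the absence of extremals. We also show that the converse of Cheikh Ali's theorem fails in every dimension but holds on an open dense set of metrics. Finally, we compute the second best constant for the round sphere and for all nearby metrics.
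\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geq3$. A point $x_0\in M$ and a number $s\in(0,2)$ are fixed throughout. We write $\Delta_g:=-\operatorname{div}_g\nabla$, $r:=d_g(\cdot,x_0)$ and
\[
p:=2^\star(s)=\frac{2(n-s)}{n-2},\qquad \|u\|_{p,s}:=\Big(\int_M|u|^pr^{-s}\,dv_g\Big)^{1/p}.
\]
Let $\mu_s$ be the largest constant such that $\mu_s(\int_{\rr^n}|u|^p|y|^{-s})^{2/p}\leq\int_{\rr^n}|\nabla u|^2$ on $C_c^\infty(\rr^n)$. Jaber \cite{J2} showed that there is a least number $B_s(g)$, the \emph{second best constant}, such that
\begin{equation}\label{opt}
\mu_s\|u\|_{p,s}^2\leq\|\nabla u\|_2^2+B_s(g)\|u\|_2^2\quad\text{for all }u\in H_1^2(M).
\end{equation}
Constant functions show that $B_s(g)>0$. We say that $g$ \emph{has an extremal} if equality holds in \eqref{opt} for some $u\not\equiv0$. For the Sobolev case $s=0$ we refer to Djadli-Druet \cite{DD} and Druet \cite{D1}.

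Set $R:=\Scal_g(x_0)$ and
\[
c_{n,s}:=\frac{(n-2)(6-s)}{12(2n-2-s)}.
\]
The \emph{threshold} is $B_*(g):=c_{n,s}R$ if $n\geq4$. If $n=3$, $B_*(g)$ is the unique $B>0$ for which $\Delta_g+B$ has zero mass (see Definition \ref{def:mass}). The starting point of this paper is the following result.

\begin{theo}[Jaber \cite{J1,J2}, Cheikh Ali \cite{CA}]\label{th:known}
One always has $B_s(g)\geq B_*(g)$. If $g$ has no extremal, then $B_s(g)=B_*(g)$.
\end{theo}

This leaves open whether the absence of extremals imposes more, whether it occurs, and whether the converse holds. To answer these questions, let
\[
N:=\max\{1,\lfloor (n-2)/2\rfloor\}.
\]
In Section \ref{sec:exp} we attach numbers $\Lambda_1(g),\dots,\Lambda_N(g)$ to each metric with $B_*(g)>0$. For $j<N$, $\Lambda_j$ is \emph{local}: it is a universal polynomial in the curvature tensor and its derivatives of order at most $2j$ at $x_0$. The last one, $\Lambda_N$, is global. We write $\Lambda\succ0$ if the vector $\Lambda$ is nonzero and its first nonzero entry is positive. We write $\Lambda\succeq0$ if $\Lambda\succ0$ or if $\Lambda$ is zero or empty.

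\begin{theo}[Necessary conditions]\label{th:nec}
Let $n\geq3$ and $s\in(0,2)$. If $g$ has no extremal, then
\[
B_s(g)=B_*(g)>0\quad\text{and}\quad(\Lambda_1(g),\dots,\Lambda_N(g))\succeq0.
\]
Let $G$ and $m$ be the Green's function and the mass of $\Delta_g+B_*(g)$, and let $E$ be the trace-free Ricci tensor. With all curvature terms evaluated at $x_0$, we have
\begin{equation}\label{Lambda1}
\Lambda_1(g)=\begin{cases}
c_{3,s}R-B_*(g)&\text{if }n=3,\ s\leq1,\\[1mm]
\displaystyle\lim_{\delta\to0}\Big(\frac{4\pi\delta^{s-3}}{3-s}-\int_{\{r>\delta\}}G^pr^{-s}\,dv_g\Big)&\text{if }n=3,\ s>1,\\[3mm]
\dfrac{2+s}{48(6-s)}R-m&\text{if }n=4,\\[2mm]
-m&\text{if }n=5,\\[1mm]
\mathcal A-\alpha_{n,s}|E|^2-\beta_{n,s}R^2&\text{if }n\geq6,
\end{cases}
\end{equation}
where $\mathcal A:=\Delta_g\Scal_g+\frac16(|\Ric|^2-|\Rm|^2)$ and
\[
\alpha_{n,s}:=\frac{5(n-6)(2-s)(6-s)}{18(n-2)(10-s)(2+s)},\qquad
\beta_{n,s}:=\frac{5(2-s)\big(6n-18-(2n-3)s\big)}{18n(10-s)(2n-2-s)}.
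\]
\end{theo}

For instance, the standard product $\sph^3\times\sph^3$ has $\Lambda_1=-\beta_{6,s}R^2<0$, so it has an extremal for every $s$. The next result shows that Theorem \ref{th:nec} contains every local obstruction.

\begin{theo}[Completeness]\label{th:germ}
Let $g_0$ be a germ of a smooth metric at a point $x_0$, in dimension $n\geq3$, with scalar curvature $R$ at $x_0$. There is a closed manifold which has this germ and has no extremal if and only if
\begin{itemize}
\item $R>0$ and $(\Lambda_1(g_0),\dots,\Lambda_{N-1}(g_0))\succeq0$, when $n\geq4$;
\item $R>0$ or $s>1$, when $n=3$.
\end{itemize}
When $n\geq4$, the underlying manifold can be prescribed arbitrarily.
\end{theo}

We turn to the converse of Theorem \ref{th:known}. The space of metrics on $M$ carries the $C^\infty$ topology.

\begin{theo}[The converse]\label{th:conv}
Let $n\geq3$ and $s\in(0,2)$.
\begin{enumerate}
\item[(a)] If $B_s=B_*$ on a neighborhood of $g$, then $g$ has no extremal.
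\item[(b)] If $g$ has no extremal and $\Lambda_1(g)\neq0$, then all metrics near $g$ have no extremal and satisfy $B_s=B_*$.
\item[(c)] For $g$ in an open dense set of metrics, $g$ has no extremal if and only if $B_s(g)=B_*(g)$.
\item[(d)] There is a metric $g$ on $\sph^n$ which has an extremal and satisfies $B_s(g)=B_*(g)$.
\end{enumerate}
\end{theo}

\begin{theo}[The sphere]\label{th:sphere}
The unit round sphere $(\sph^n,g_S)$ has no extremal, $\Lambda_1(g_S)>0$, and
\[
B_s(g_S)=\frac34\ \text{ if }n=3,\qquad B_s(g_S)=\frac{n(n-1)(n-2)(6-s)}{12(2n-2-s)}\ \text{ if }n\geq4.
\]
Every metric $g$ close to $g_S$ has no extremal and satisfies $B_s(g)=B_*(g)$.
\end{theo}

Thus, when $\Lambda_1(g)\neq0$, extremals are absent exactly when the identity $B_s=B_*$ persists under perturbation. When $\Lambda_1(g)=0$, Theorems \ref{th:nec}, \ref{th:germ} and \ref{th:conv}(a) still apply, but we do not obtain such an equivalence. We use the following notion of mass, which makes sense by \eqref{hadamard} and \eqref{G3} below.

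\begin{definition}[The mass]\label{def:mass}
Let $h\in C^\infty(M)$ be constant near $x_0$, with $\Delta_g+h$ coercive. Its Green's function $G$ at $x_0$ is normalized by $G\sim r^{2-n}$. Let $\overline G(r)$ be the mean of $G(\exp_{x_0}(r\,\cdot))$ over the unit sphere. The mass $m$ is the constant term in the expansion of $\overline G(r)$ in powers of $r$ and $\log r$ as $r\to0$.
\end{definition}

The closest earlier work is that of Cheikh Ali-Robert \cite{CAR}, who construct blowing-up solutions at the threshold for $n\geq7$. They expand the reduced energy to fourth order, with a coefficient that involves the solution of an auxiliary linear equation, and they leave the dimensions $4,5,6$ open. For $n\geq7$, $\Lambda_1$ is a closed formula for the term of this order. Cheikh Ali-Mazumdar \cite{CAM} prove compactness of all positive solutions when the potential is below the threshold ($n\geq4$) or has nonzero mass ($n=3$). For the Sobolev exponent on domains of $\rr^3$, the term following the mass is studied by Frank-K\"onig-Kova\v r\'ik \cite{FKK}. In that setting Druet \cite{D2} proved that critical potentials have no minimizer, in contrast with Theorem \ref{th:conv}(d).

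Our proofs use the reduction argument of Bianchi-Egnell \cite{BE}. Test functions built from the Green's function go back to Schoen \cite{S}, and corrected bubbles are used for the Yamabe equation by Khuri-Marques-Schoen \cite{KMS} and Esposito-Pistoia \cite{EP}. Here we correct the quotient of the test function by $G$, which requires no conformal invariance.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:exp} constructs the invariants, and Section \ref{sec:first} completes the computation of $\Lambda_1$ and proves Theorem \ref{th:nec}. Theorems \ref{th:sphere}, \ref{th:conv} and \ref{th:germ} are proved in Sections \ref{sec:sphere}, \ref{sec:conv} and \ref{sec:germ}.

\section{Preliminary analysis}\label{sec:prelim}

We set
\[
k:=\frac{n-2}2,\qquad \nu:=2-s,\qquad\lambda:=(n-2)(n-s),
\]
so that $kp=n-s$, $k(p-2)=\nu$ and $2\lambda/p=(n-2)^2$. For a coercive operator $P=\Delta_g+h$ we define
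\[
Q(u):=\int_M(|\nabla u|^2+hu^2)\,dv_g,\quad F(u):=\|u\|_{p,s}^p,\quad D(u):=Q(u)-\mu_sF(u)^{2/p}.
\]
The norms of $H_1^2(M)$ and of its dual are $\|\cdot\|$ and $\|\cdot\|_*$. We use normal coordinates $x$ on the balls $\BB_\delta:=\{r<\delta\}$. We fix a small $\delta_0$ and a radial cutoff $\eta\in C_c^\infty(\BB_{2\delta_0})$, with $0\leq\eta\leq1$ and $\eta=1$ on $\BB_{\delta_0}$. As above, $\overline f(r)$ is a spherical mean. For a homogeneous term $f_j$ of degree $j$, $\overline{f_j}$ denotes its mean on the unit sphere.

\subsection*{The Euclidean bubble}
Let $U(y):=(1+|y|^\nu)^{-(n-2)/\nu}$ and $U_\ep:=\ep^{-k}U(\cdot/\ep)$. For $0\leq j<n-s$, let $I_j:=\int_{\rr^n}|y|^{j-s}U^p$, and let $I:=I_0$. Then $\Delta U=\lambda|y|^{-s}U^{p-1}$ and $\mu_s=\lambda I^{1-2/p}$. We also set
\[
L:=\Delta-(p-1)\lambda|y|^{-s}U^{p-2},\quad\dot U:=kU+y\cdot\nabla U,\quad Z:=|y|^{-s}U^{p-2}\dot U,
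\]
and $Z_\ep:=\ep^{-k-2}Z(\cdot/\ep)$. Let $D_1^2(\rr^n)$ be the completion of $C_c^\infty(\rr^n)$ for $\|\nabla\cdot\|_2$. We use two known facts.
\begin{itemize}
\item[(E1)] If $u_i\geq0$, $\int|y|^{-s}u_i^p\to I$ and $\int|\nabla u_i|^2\to\lambda I$, then $u_i-U_{\ep_i}\to0$ in $D_1^2(\rr^n)$ for some $\ep_i>0$ (Lieb \cite{Lieb}, Lions \cite{Lions}).
\item[(E2)] The kernel of $L$ in $D_1^2(\rr^n)$ is $\rr\dot U$ (Robert \cite{R}).
\end{itemize}
The form $\int|y|^{-s}U^{p-2}w^2$ is compact on $D_1^2(\rr^n)$, so $L$ satisfies the Fredholm alternative. Since $U$ is a minimizer, (E2) also gives $c_0\in(0,1)$ such that
\begin{equation}\label{gap}
(p-1)\lambda\int|y|^{-s}U^{p-2}w^2\leq(1-c_0)\int|\nabla w|^2
\end{equation}
whenever $\int|y|^{-s}U^{p-1}w=\int Zw=0$.

\subsection*{The Green's function}
Assume that $h$ equals a constant $B$ near $x_0$. Let $\theta:=\sqrt{\det g}$ and $\Gamma:=r^{n-2}G$. By \cite[Section 5]{LP},
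\begin{equation}\label{theta}
\begin{split}
\vartheta:=\log\theta={}&-\tfrac16R_{ij}x^ix^j-\tfrac1{12}R_{ij,l}x^ix^jx^l\\
&-\big(\tfrac1{40}R_{ij,lq}+\tfrac1{180}R_{iajb}R_{laqb}\big)x^ix^jx^lx^q+O(r^5).
\end{split}
\end{equation}
If $Pu=0$ on a small punctured ball, then $f=\theta^{1/2}u$ satisfies
\begin{equation}\label{gauge}
\partial_i(g^{ij}\partial_jf)=\mathcal Vf,\qquad\mathcal V:=B+\tfrac12\partial_i(g^{ij}\partial_j\vartheta)+\tfrac14|\nabla\vartheta|^2,
\end{equation}
and $v_0:=\mathcal V(x_0)=B-R/6$. By the Gauss lemma and the divergence theorem, every function $f$ satisfies
\begin{equation}\label{mean}
\overline{\partial_i(g^{ij}\partial_jf)}=r^{1-n}\big(r^{n-1}\overline f\,'\big)'.
\end{equation}

For $n\geq4$, Hadamard's parametrix (see \cite[Section 17.4]{H}) gives
\begin{equation}\label{hadamard}
\Gamma=1+\sum_{j=2}^{n-2}\Gamma_j(x)+r^{n-2}(\ell\log r+m)+O(r^{n-1}|\log r|),
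\end{equation}
and this expansion may be differentiated. Here $\Gamma_j$ is a homogeneous polynomial of degree $j$, $\overline{\Gamma_{n-2}}=0$, and $\ell=0$ for odd $n$. The coefficients of $\Gamma_j$ are universal polynomials in $B$ and the $j$-jet of $g$, and the same holds for $\ell$ with $j=n-2$. The mass is continuous, and the remainder is uniform, along smoothly convergent sequences $(g,h)$. Inserting \eqref{hadamard} in \eqref{gauge} gives $2\ell=v_0$ if $n=4$, and
\begin{equation}\label{Gamma2}
(\theta^{1/2}\Gamma)_2=-\frac{v_0r^2}{2(n-4)},\qquad\overline{\Gamma_2}=\frac R{12n}-\frac{v_0}{2(n-4)}\qquad\text{if }n\geq5.
\end{equation}

For $n=3$ and $h\equiv B>0$, we write
\begin{equation}\label{G3}
G=G_B=\eta r^{-1}+H.
\end{equation}
Then $PH=O(1/r)$, so $H\in W^{2,q}$ for all $q<3$, and $m=m(B)=H(x_0)$. Green's formula gives
\[
4\pi\big(m(B)-m(B')\big)=(B'-B)\int_MG_BG_{B'},\qquad\int_MG_B=\frac{4\pi}B.
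\]
So $m$ is continuous, strictly decreasing, and tends to $+\infty$ as $B\to0$. Since $m(B_s(g))\leq0$ by \cite{J2}, $B_*(g)$ is well defined.

Still for $n=3$, let $B=B_*(g)$. Sobolev's embedding and interior estimates on annuli give $|H|+r|\nabla H|=O(r^{\gamma-1})$ for all $\gamma<2$, that is,
\begin{equation}\label{Gamma3}
|\Gamma-1|+r|\nabla\Gamma|=O(r^\gamma)\quad\text{for all }\gamma<2.
\end{equation}
The flux identity $r^2\,\overline{\theta\partial_rG}=-1+B\int_0^rt^2\,\overline{\theta G}\,dt$ then reads $r^2\overline H\,'=\overline\theta-1+Br^2/2+O(r^3)$. Since
\begin{equation}\label{theta3}
\overline\theta=1-Rr^2/18+O(r^3),
\end{equation}
we get
\begin{equation}\label{Gamma3mean}
\overline\Gamma=1+\overline{\Gamma_2}\,r^2+O(r^3),\quad\text{where }\overline{\Gamma_2}:=B/2-R/18.
\end{equation}

We say that smooth metrics $g_i$ converge \emph{tamely} to $g$ if they have the same normal coordinates as $g$ on a fixed ball around $x_0$ and the following holds.
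\begin{itemize}
\item If $n\geq4$, then $g_i\to g$ in $C^\infty$.
\item If $n=3$, then $(g_i)$ is bounded in $C^2$ and $g_i\to g$ in $C^1$. When $s\leq1$, we also ask that $\Scal_{g_i}(x_0)\to R$ and that \eqref{theta3} hold for $g_i$ uniformly in $i$.
\end{itemize}
A $C^\infty$-convergent sequence becomes tame after pullback by diffeomorphisms fixing $x_0$ and tending to the identity. When $n=3$, the functions $H$ converge in $C^0$ along a tame sequence, locally uniformly in $B$. Hence $B_*(g_i)\to B_*(g)$, \eqref{Gamma3} is uniform, and so is \eqref{Gamma3mean} if $s\leq1$.

\subsection*{Concentrating sequences}
In the next two lemmas, the data $(g,h)$ used for $u_i$ may depend on $i$, provided that the metrics converge tamely and the potentials converge uniformly, with a coercive limit. We omit this dependence from the notation.

\begin{lem}\label{lem:lsc}
If $u_i\rightharpoonup u$ in $H_1^2(M)$, then $D(u)\leq\liminf D(u_i)$.
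\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:lsc}]
Replacing the data by their limit changes $D(u_i)$ by $o(1)$. We have $Q(u_i)=Q(u)+\|\nabla(u_i-u)\|_2^2+o(1)$, and $F(u_i)=F(u)+F(u_i-u)+o(1)$ by the Brezis-Lieb lemma. We conclude with the subadditivity of $t\mapsto t^{2/p}$ and \eqref{opt} applied to $u_i-u$.
\end{proof}

A sequence $u_i\geq0$ is \emph{concentrating} if $u_i\rightharpoonup0$, $F(u_i)=I$ and $\limsup D(u_i)\leq0$. A continuous family $\ep\mapsto W_\ep\geq0$ in $H_1^2(M)$ is \emph{admissible with error $\varrho(\ep)$} if there is a continuous family $\mathcal Z_\ep$ in the dual space such that, as $\ep\to0$,
\begin{gather*}
\|W_\ep-\eta U_\ep\|+\|\mathcal Z_\ep-\eta Z_\ep\|_*\to0,\\
\inf_{t\in\rr}\|PW_\ep-\lambda r^{-s}W_\ep^{p-1}-t\mathcal Z_\ep\|_*\leq\varrho(\ep).
\end{gather*}
If the data depend on $i$, this is required uniformly in $i$.

\begin{lem}\label{lem:red}
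Let $(u_i)$ be concentrating and let $(W_\ep)$ be admissible with error $\varrho$. Up to a subsequence, there are $\ep_i\to0$, $c_i\to1$ and $c,C>0$ such that $w_i:=c_iu_i-W_{\ep_i}\to0$ in $H_1^2(M)$ and
\[
D(c_iu_i)\geq D(W_{\ep_i})+c\|w_i\|^2-C\varrho(\ep_i)^2.
\]
\end{lem}

We divide the proof into three steps.

\begin{step}\label{st:mod}
We can choose $\ep_i\to0$ and $c_i\to1$ so that $w_i\to0$ and
\begin{equation}\label{orth}
\int_Mr^{-s}W_{\ep_i}^{p-1}w_i=\langle\mathcal Z_{\ep_i},w_i\rangle=0.
\end{equation}
\end{step}

\begin{proof}[Proof of Step \ref{st:mod}]
We have $u_i\to0$ in $L^2(M)$, and in $L^p(M)$ since $p<\frac{2n}{n-2}$. Take cutoffs $\eta_i$ supported in balls that shrink slowly enough to $x_0$. Then $F(\eta_iu_i)\to I$, so the Euclidean inequality gives
\[
\lambda I\leq\int_M\eta_i^2|\nabla u_i|^2+o(1)\leq\int_M|\nabla u_i|^2+o(1)\leq\lambda I+o(1).
\]
Thus $(1-\eta_i)u_i\to0$ in $H_1^2(M)$, and (E1) yields $\hat\ep_i\to0$ with $\|u_i-\eta U_{\hat\ep_i}\|\to0$.

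For $t\in[\frac12,2]$ and $\ep=t\hat\ep_i$, define $c_i(t)$ by the first condition in \eqref{orth}. Then $c_i(t)$ converges uniformly to a positive function $c(t)$ with $c(1)=1$. Since $\int ZU=0$, the continuous functions $t\mapsto\langle\mathcal Z_\ep,c_i(t)u_i-W_\ep\rangle$ converge uniformly to $c(t)\int ZU_{1/t}$. This limit vanishes at $t=1$, with derivative $\int Z\dot U>0$. The intermediate value theorem provides zeros $t_i\to1$.
\end{proof}

\begin{step}\label{st:coer}
For large $i$, $(p-1)\lambda\int_Mr^{-s}W_{\ep_i}^{p-2}w_i^2\leq(1-c_0/2)Q(w_i)$.
\end{step}

\begin{proof}[Proof of Step \ref{st:coer}]
We may normalize $Q(w_i)=1$ and pass to a subsequence. Then $w_i\rightharpoonup w_\infty$ in $H_1^2(M)$ and $\ep_i^k(\eta w_i)(\ep_i\cdot)\rightharpoonup w$ in $D_1^2(\rr^n)$. The rescalings of $\eta(w_i-w_\infty)$ have the same weak limit, so $\int|\nabla w|^2\leq1-Q(w_\infty)\leq1$. The conditions \eqref{orth} pass to the limit, and $\int_Mr^{-s}W_{\ep_i}^{p-2}w_i^2\to\int|y|^{-s}U^{p-2}w^2$ by compactness. The claim follows from \eqref{gap}.
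\end{proof}

\begin{step}
We prove Lemma \ref{lem:red}.
\end{step}

\begin{proof}
Write $W=W_{\ep_i}$ and $w=w_i$. For every $\iota>0$ we have the pointwise bound
\[
|W+w|^p\leq W^p+pW^{p-1}w+\big(\tfrac{p(p-1)}2+\iota\big)W^{p-2}w^2+C_\iota|w|^p.
\]
We use \eqref{orth}, the concavity of $t^{2/p}$ and $\mu_sF(W)^{2/p-1}\to\lambda$ to get
\[
D(W+w)\geq D(W)-2\varrho(\ep_i)\|w\|+Q(w)-(p-1)\lambda\int_Mr^{-s}W^{p-2}w^2-o(\|w\|^2).
\]
Step \ref{st:coer} and Young's inequality end the proof.
\end{proof}

\section{Refined energy expansion}\label{sec:exp}

In this section $B=B_*(g)>0$. If $n=3$ we take $h\equiv B$. If $n\geq4$ we allow any smooth $h$ equal to $B$ near $x_0$ with $P$ coercive. The invariants $\Lambda_j(g)$ of the introduction correspond to $h\equiv B$.

For $n\geq4$, let $\kappa_N(\ep):=\ep^{n-2}$. For $j<N$, let $\kappa_j(\ep):=\ep^{2j+2}$, multiplied by $|\log\ep|$ if $2j+2=n-2$. For $n=3$, let $\kappa_1(\ep)$ be $\ep^2$, $\ep^2|\log\ep|$ or $\ep^{3-s}$, according as $s<1$, $s=1$ or $s>1$. Note that $\kappa_{j+1}=o(\kappa_j)$.

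\begin{prop}\label{prop:exp}
There is an admissible family with $\varrho^2=o(\kappa_N)$ such that
\begin{equation}\label{expansion}
D(W_\ep)=\sum_{j=1}^NC_j\Lambda_j\kappa_j(\ep)+o(\kappa_N(\ep)),
\end{equation}
with constants $C_j=C_j(n,s)>0$ and numbers $\Lambda_j$ having the following properties.
\begin{itemize}
\item For $n\geq4$, $\Lambda_1,\dots,\Lambda_{N-1}$ and $\Lambda_N+m$ are local invariants of $g$.
\item For $n\leq5$, $\Lambda_1$ is given by \eqref{Lambda1}.
\item For even $n\geq6$, $\Lambda_{N-1}$ is a positive multiple of $\ell$.
\end{itemize}
Moreover $W_\ep\geq cU_\ep(r)$, and $\|W_\ep\|_{H_1^2(M\setminus\BB_\delta)}=O(\ep^k)$ for each $\delta>0$. For $h\equiv B_*$, all this is uniform along tame sequences, and $\Lambda_1$ converges along them.
\end{prop}

We look for $W_\ep$ in the form $\ep^kG\,\Psi(x/\ep)$. Set $a^{ij}:=\theta\Gamma^2g^{ij}$ and $b:=\theta\Gamma^p$. Since $PG=0$ off $x_0$, such a function $W$ satisfies
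\begin{equation}\label{conj}
PW-\lambda r^{-s}W^{p-1}=\frac{\ep^{-k-2}}{\theta\Gamma}\,\mathcal E_\ep(\Psi)(x/\ep),
\end{equation}
where
\[
\mathcal E_\ep(\Psi):=-|y|^{n-2}\Big(\partial_i\big(|y|^{4-2n}a^{ij}(\ep y)\partial_j\Psi\big)+\lambda|y|^{s-2n}b(\ep y)\Psi^{p-1}\Big).
\]
The function $\psi_0:=|y|^{n-2}U=(1+|y|^{-\nu})^{-(n-2)/\nu}$ solves $\mathcal E_0(\psi_0)=0$. For $n\geq4$, let $a_j$ and $b_j$ be the homogeneous polynomials of degree $j$ in the expansions of $a$ and $b$; there are none of degree one. We write $f=O_*(\varphi)$ if $|y|^i|\nabla^if|\leq C_i\varphi$ on $\rr^n\setminus\{0\}$ for all $i\geq0$.

\begin{step}\label{st:corr}
For $2\leq j\leq N$ there are $t_j\in\rr$ and $\psi_j=|y|^{n-2}V_j$, with $V_j\in D_1^2(\rr^n)$, such that
\begin{equation}\label{psij}
\psi_j=O_*\big(\psi_0(1+|y|)^{j-\nu}\big),\qquad\psi_j(-y)=(-1)^j\psi_j(y),
\end{equation}
and such that, for $\Psi_\ep:=\psi_0+\sum_{j=2}^N\ep^j\psi_j$, the coefficient of $\ep^j$ in the formal expansion of $\mathcal E_\ep(\Psi_\ep)$ is $t_jZ$. The function $\psi_j$ depends polynomially and $O(n)$-equivariantly on the $j$-jet of $g$.
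\end{step}

\begin{proof}[Proof of Step \ref{st:corr}]
There is nothing to prove if $n\leq5$. Otherwise $N\leq k$, and we argue by induction. The coefficient of $\ep^j$ is $LV_j-f_j$, where $f_j$ is a linear combination of terms
\[
|y|^{n-2}\operatorname{div}(|y|^{4-2n}a_l\nabla\psi_{j-l})\quad(l\geq2),\qquad
|y|^{-s}U^{p-1}b_l\prod_q\frac{\psi_{j_q}}{\psi_0}\quad\Big(l+\sum_qj_q=j\Big),
\]
with $2\leq j_q<j$ and the conventions $\psi_1=0$, $b_0=1$. We have $\nabla\psi_0=O_*(|y|^{-1}\psi_0(1+|y|)^{-\nu})$. So terms of the first kind are $O_*(|y|^{l-2}U(1+|y|)^{j-l-\nu})$. Hence
\[
f_j=O_*\big(|y|^{-s}U^{p-1}(1+|y|)^j\big),
\]
and $f_j$ has parity $(-1)^j$. At infinity $f_j=O(|y|^{j-n-\nu})$. Since $j<k+\nu$, we get $|y|f_j\in L^2$, and $f_j$ lies in the dual of $D_1^2(\rr^n)$ by Hardy's inequality.

By (E2), there is a unique pair $(t_j,V_j)$ with $LV_j=f_j+t_jZ$ and $\int ZV_j=0$. Linearity and uniqueness give the parity and the dependence on $g$. Near $0$, $V_j$ is bounded because $|y|^{-s}\in L^q_{loc}$ for some $q>n/2$. Outside a large ball, $L$ is coercive, since its potential is $O(|y|^{-2-\nu})$. There, for $\tau:=n-2+\nu-j\in(k,n-2)$, we have $L|y|^{-\tau}\geq c|y|^{j-n-\nu}$. The comparison principle gives $V_j=O(|y|^{-\tau})$. Schauder estimates on annuli then yield \eqref{psij}.
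\end{proof}

We now define
\[
W_\ep:=\ep^kG\,\Phi_\ep,\qquad\Phi_\ep:=1+\eta\big(\Psi_\ep(x/\ep)-1\big).
\]
By \eqref{psij}, $\Psi_\ep/\psi_0=1+O(\ep^\nu)$ for $|y|\leq2\delta_0/\ep$, and $\Phi_\ep=1+O(\ep^\nu)$ in $C^2(M\setminus\BB_\delta)$ for each $\delta>0$. This gives the two bounds on $W_\ep$ stated in the proposition. On $\BB_{\delta_0}$ we have $W_\ep=\Gamma\ep^{-k}(U+\sum\ep^jV_j)(x/\ep)$, so $\|W_\ep-\eta U_\ep\|\to0$.

\begin{step}\label{st:res}
The family $(W_\ep)$ is admissible with $\varrho^2=o(\kappa_N)$.
\end{step}

\begin{proof}[Proof of Step \ref{st:res}]
Take $\gamma<\min\{N+1,k+\nu\}$ close to this minimum. Then $\gamma>\nu$ and $\ep^{2\gamma}=o(\kappa_N)$ in all cases. By \eqref{hadamard} or \eqref{Gamma3}, $a$ and $b$ agree with their expansions to degree $N$ up to $O(r^\gamma)$, and their gradients do so up to $O(r^{\gamma-1})$. Since $\Psi_\ep/\psi_0$ is uniformly close to $1$, Taylor's formula and the bounds of Step \ref{st:corr} give
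\[
\Big|\mathcal E_\ep(\Psi_\ep)-\sum_{j=2}^N\ep^jt_jZ\Big|\leq C|y|^{-s}U^{p-1}\big(\ep(1+|y|)\big)^\gamma\quad\text{for }|y|\leq\delta_0/\ep.
\]
Near $y=0$ we have used $|y|^{\gamma-2}\leq|y|^{-s}$. Since $\gamma<k+\nu$, the product of $|y|$ with the right-hand side has $L^2(\rr^n)$ norm $O(\ep^\gamma)$. Outside $\BB_{\delta_0}$, the functions $PW_\ep$, $W_\ep^{p-1}$ and $\eta Z_\ep$ are $O(\ep^{k+\nu})$. We take $\mathcal Z_\ep:=\eta(\theta\Gamma)^{-1}Z_\ep$. As $x_0$ has zero capacity, \eqref{conj} and Hardy's inequality give $\varrho=O(\ep^\gamma)$.
\end{proof}

An integration by parts gives $Q(W_\ep)=\ep^{n-2}\int_MG^2|\nabla\Phi_\ep|^2$. There is no boundary term at $x_0$, because $\Phi_\ep=O(r^{n-2})$ for fixed $\ep$. Hence
\begin{align}
Q(W_\ep)&=\int_{|y|<\delta_0/\ep}|y|^{4-2n}a^{ij}(\ep y)\partial_i\Psi_\ep\partial_j\Psi_\ep\,dy+O(\ep^{n-2+2\nu}),\label{Qint}\\
F(W_\ep)&=\int_{|y|<\delta_0/\ep}|y|^{s-2n}b(\ep y)\Psi_\ep^p\,dy+O(\ep^{n-2+\nu}).\label{Fint}
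\end{align}
We have $|y|^{4-2n}|\nabla\psi_0|^2=(n-2)^2|y|^{-2}U^p$, and the recursion for the Beta function gives $\int|y|^{j-2}U^p=\frac{n-s-j}{n-2+j}I_j$. By the Gauss lemma, homogeneous terms $\Gamma_j$ and $\theta_j$ of degree $j<n-s$ therefore make the linear contribution $T_j\ep^j$ to $D(W_\ep)$, where
\begin{equation}\label{Tj}
T_j=(n-2)^2I_j\Big(\frac{n-s-j}{n-2+j}\big(2\overline{\Gamma_j}+\overline{\theta_j}\big)-\big(p\overline{\Gamma_j}+\overline{\theta_j}\big)\Big).
\end{equation}
In particular, since $\overline{\theta_2}=-R/(6n)$,
\begin{equation}\label{T2}
T_2=\frac{(n-2)I_2}n\Big(\frac{(n-2)(2+s)}{6n}R-4(2n-2-s)\overline{\Gamma_2}\Big).
\end{equation}

\begin{step}\label{st:n4}
Proposition \ref{prop:exp} holds for $n\geq4$.
\end{step}

\begin{proof}[Proof of Step \ref{st:n4}]
We insert \eqref{hadamard} and expand the integrands of \eqref{Qint} and \eqref{Fint} up to order $\ep^{n-2}$. Set
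\[
\Pi(y):=|y|^{-2}U^p+|y|^{-s}U^p,
\]
which is locally integrable and $O(|y|^{2-2n-\nu})$ at infinity. By \eqref{psij}, the coefficient of $\ep^j$ is $O(\Pi\,(1+|y|)^j)$, apart from the factor $\log(\ep|y|)$ that comes with $\ell$. For $0<\iota<\min\{1,\nu\}$, the remainder is $O(\Pi\,(\ep(1+|y|))^{n-2+\iota})$. These bounds are integrable on $\rr^n$, and extending the integrals to $\rr^n$ costs $o(\ep^{n-2})$.

The terms of odd order that do not contain $m$ are odd functions of $y$, so their integrals vanish. The term $r^{n-2}(\ell\log r+m)$ enters only linearly. By \eqref{Tj}, a term $r^{n-2}$ in $\Gamma$ contributes $-C_N\ep^{n-2}$, where $C_N:=(n-2)(2n-2-s)I_{n-2}$. Thus
\begin{equation}\label{ej}
D(W_\ep)=\sum_{\substack{2\leq j\leq n-2\\ j\text{ even}}}e_j\ep^j+C_N\ep^{n-2}\big(\ell|\log\ep|-m\big)+o(\ep^{n-2}),
\end{equation}
where $e_j$ is a universal $O(n)$-invariant polynomial in the $j$-jet of $g$.

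Since $U$ is a minimizer, $\psi_2$ does not contribute to $e_2$. For $n\geq5$, \eqref{Gamma2} and \eqref{T2} give
\[
e_2=T_2=\frac{2(n-2)(2n-2-s)I_2}{n(n-4)}(B-c_{n,s}R)=0.
\]
For $n=4$ we have $\ell=v_0/2=0$. Then \eqref{T2}, with $m$ in place of $\overline{\Gamma_2}$, gives the coefficient $C_N\big(\frac{2+s}{48(6-s)}R-m\big)$ for $\ep^2$.

So \eqref{ej} has the form \eqref{expansion}, and this defines the $\Lambda_j$. We take $C_j=1$ for $1<j<N$; for $n\geq6$, the constant $C_1$ is fixed in Section \ref{sec:first}. For odd $n$ we get $\Lambda_N=-m$. The uniformity follows from that of \eqref{hadamard}.
\end{proof}

\begin{step}\label{st:n3}
Proposition \ref{prop:exp} holds for $n=3$.
\end{step}

\begin{proof}[Proof of Step \ref{st:n3}]
Here $\Psi_\ep=\psi_0$ is radial, so \eqref{Qint} and \eqref{Fint} only involve $\overline{\theta\Gamma^q}$ for $q=2$ and $q=p$. By \eqref{Gamma3}--\eqref{Gamma3mean},
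\[
\overline{\theta\Gamma^q}=1+\big(q\overline{\Gamma_2}-R/18\big)r^2+O(r^3).
\]

\noindent\textbf{Case 1:} $s<1$. Then $I_2<\infty$. Dominated convergence and \eqref{T2} give
\[
D(W_\ep)=\tfrac23(4-s)I_2(c_{3,s}R-B)\ep^2+o(\ep^2).
\]

\noindent\textbf{Case 2:} $s=1$. Then $p=4$, $Q(W_\ep)=\lambda I+O(\ep^2)$ and
\[
F(W_\ep)=I+4\pi(2B-5R/18)\ep^2|\log\ep|+O(\ep^2).
\]
Since $c_{3,1}=5/36$, we get $D(W_\ep)=8\pi(c_{3,1}R-B)\ep^2|\log\ep|+O(\ep^2)$.

\smallskip\noindent\textbf{Case 3:} $s>1$. We only use $\theta=1+O(r^2)$ and \eqref{Gamma3}, with $3-s<\gamma<\min\{2,1+2\nu\}$. By \eqref{Qint}, $Q(W_\ep)=\lambda I+O(\ep^\gamma)$. Moreover,
\[
\ep^{s-3}\big(F(W_\ep)-I\big)=\int_MG^pr^{-s}\Phi_\ep^p\,dv_g-\int_{\rr^3}|x|^{s-6}\psi_0(x/\ep)^p\,dx.
\]
Near $x_0$, the function $\theta G^pr^{-s}-r^{s-6}=O(r^{s-6+\gamma})$ is integrable. So the limit defining $\Lambda_1$ in \eqref{Lambda1} exists, and the right-hand side tends to $-\Lambda_1$ by dominated convergence. Hence $D(W_\ep)=\Lambda_1\ep^{3-s}+o(\ep^{3-s})$.

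In each case the bounds used are uniform along a tame sequence, and $B_*$ and $H$ converge. This gives the last assertion of the proposition.
\end{proof}

We record two consequences.

\begin{coro}\label{cor:conc}
Let $n\geq4$, and assume that $(\Lambda_1,\dots,\Lambda_N)\succ0$ for the fixed data $(g,h)$. Let $(u_i)$ be concentrating and let $\delta>0$. Then there is $c>0$ such that, along a subsequence,
\[
D(u_i)>c\|u_i\|_{H_1^2(M\setminus\BB_\delta)}^2.
\]
\end{coro}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
Lemma \ref{lem:red} and Proposition \ref{prop:exp} give $D(u_i)\geq c(\ep_i^{n-2}+\|w_i\|^2)>0$, while $\|u_i\|_{H_1^2(M\setminus\BB_\delta)}^2\leq C(\ep_i^{n-2}+\|w_i\|^2)$.
\end{proof}

\begin{coro}\label{cor:stab}
Let $n\geq3$. Assume that $g$ has no extremal, that $\Lambda_1(g)>0$, and that $g_i\to g$ tamely. Then, for large $i$, $g_i$ has no extremal and $B_s(g_i)=B_*(g_i)$.
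\end{coro}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
We use the data $(g_i,B_*(g_i))$. Since $B_s\geq B_*$, it is enough to show that $D>0$ on $H_1^2(M)\setminus\{0\}$ for large $i$. Otherwise, along a subsequence, there are $u_i\geq0$ with $F(u_i)=I$ and $D(u_i)\leq0$. They are bounded, and any weak limit $u$ satisfies $D(u)\leq0$ by Lemma \ref{lem:lsc}. As $g$ has no extremal and $B_s(g)=B_*(g)$, we get $u=0$. So $(u_i)$ is concentrating. Lemma \ref{lem:red} and Proposition \ref{prop:exp} then give $D(u_i)\geq(C_1\Lambda_1(g)+o(1))\kappa_1(\ep_i)>0$, a contradiction.
\end{proof}

\section{The first invariant and proof of Theorem \ref{th:nec}}\label{sec:first}

In the first three steps, $n\geq6$ and $h\equiv B=c_{n,s}R>0$. Then
\[
v_0=n(n-4)\tau,\quad\text{where }\tau:=\frac{\nu R}{12n(2n-2-s)}.
\]
We average \eqref{theta}, using the Bianchi identities, to get
\[
n(n+2)\overline{\vartheta_4}=\tfrac1{20}\Delta_g\Scal_g-\tfrac1{180}|\Ric|^2-\tfrac1{120}|\Rm|^2.
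\]
By \eqref{gauge} and \eqref{mean}, $\overline{\mathcal V}=v_0+v_2r^2+O(r^3)$ with
\begin{equation}\label{v2}
v_2=2(n+2)\overline{\vartheta_4}+\frac{|\Ric|^2}{36n}=\frac{\mathcal A}{10n}.
\end{equation}

\begin{step}\label{st:n6}
Formula \eqref{Lambda1} holds for $n=6$.
\end{step}

\begin{proof}[Proof of Step \ref{st:n6}]
We average \eqref{gauge} for $f=\theta^{1/2}G$ and compare the coefficients of $r^{-2}$. With \eqref{Gamma2}, this gives $4\ell=v_2-v_0^2/4$. So $240\,\ell=\mathcal A-15v_0^2=\mathcal A-\beta_{6,s}R^2$, and we take $C_1=C_N/240$.
\end{proof}

Now let $n\geq7$. We compute $e_4$ with a second family of test functions. Set $Y:=E_{ij}x^ix^j$ and $\xi:=\frac\nu{6(2+s)}$. Let $A$ be a smooth solution of $PA=0$ near $x_0$ such that
\[
\theta^{1/2}A=1+\frac{v_0}{2n}r^2+\xi Y+O(r^3).
\]
Such a solution exists. Indeed, this $2$-jet is compatible with \eqref{gauge}, and the solutions on a small ball whose boundary values are harmonic polynomials of degree at most two span all compatible $2$-jets, as one sees by rescaling. Define $\rho$ and $K$ near $x_0$ by
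\[
\rho^{2-n}:=G/A,\qquad K:=A^{p-2}(\rho/r)^s|\nabla\rho|^{-2}.
\]

\begin{step}\label{st:K}
We have $K=1+K_3+K_4+O(r^5)$, where $K_j$ is homogeneous of degree $j$, $K_3$ is odd, and
\begin{equation}\label{K4}
\overline{K_4}=-\frac{10-s}{20n(n+2)(n-6)}\big(\mathcal A-\alpha_{n,s}|E|^2-\beta_{n,s}R^2\big).
\end{equation}
\end{step}

\begin{proof}[Proof of Step \ref{st:K}]
Let $\varphi:=\log(\theta^{1/2}A)$, $\chi:=\log(\theta^{1/2}\Gamma)$ and $\zeta:=\log(\rho/r)=\frac{\varphi-\chi}{n-2}$. With $\nabla^T$ the gradient along geodesic spheres,
\begin{equation}\label{logK}
(n-2)\log K=\nu(\varphi+\chi-\vartheta)-(n-2)\log\big((1+r\partial_r\zeta)^2+r^2|\nabla^T\zeta|^2\big).
\end{equation}
There are no terms of degree one, and those of degree three are odd. In degree two,
\begin{gather*}
\varphi_2=\tfrac{n-4}2\tau r^2+\xi Y,\qquad\chi_2=-\tfrac n2\tau r^2,\\
\zeta_2=\tau r^2+\tfrac\xi{n-2}Y,\qquad\vartheta_2=-\tfrac R{6n}r^2-\tfrac16Y.
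\end{gather*}
So the term of degree two in \eqref{logK} is
\[
\Big(\frac{\nu R}{6n}-2(2n-2-s)\tau\Big)r^2+\Big(\frac\nu6-(2+s)\xi\Big)Y=0.
\]

On the unit sphere, $X:=\xi^2\,\overline{Y^2}=\frac{2\xi^2|E|^2}{n(n+2)}$ and $\overline{|\nabla^TY|^2}=2n\overline{Y^2}$. The term of degree four in the last logarithm of \eqref{logK} is $8\zeta_4-4\zeta_2^2+r^2|\nabla^T\zeta_2|^2$. Hence
\[
(n-2)\overline{K_4}=(\nu-8)\overline{\varphi_4}+(\nu+8)\overline{\chi_4}-\nu\overline{\vartheta_4}+4(n-2)\tau^2-2X.
\]
Averaging \eqref{gauge} with \eqref{mean} gives
\[
\overline{(\theta^{1/2}A)_4}=\frac{v_2+\frac{v_0^2}{2n}}{4(n+2)},\qquad
\overline{(\theta^{1/2}\Gamma)_4}=-\frac{v_2-\frac{v_0^2}{2(n-4)}}{4(n-6)}.
\]
Subtracting $\frac12\overline{\varphi_2^2}$ and $\frac12\overline{\chi_2^2}$, we get
\[
\overline{\varphi_4}=\frac{v_2-(n-4)^2\tau^2}{4(n+2)}-\frac X2,\qquad\overline{\chi_4}=-\frac{v_2-n^2\tau^2}{4(n-6)}.
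\]
We eliminate $\overline{\vartheta_4}$ with \eqref{v2} and obtain
\begin{align*}
(n-2)\overline{K_4}={}&-\frac{(10-s)(n-2)}{2(n+2)(n-6)}v_2+\frac{4\big((n-2)^2+2\big)(2n-2-s)}{(n+2)(n-6)}\tau^2\\
&+\frac{2+s}2X+\frac{\nu|\Ric|^2}{72n(n+2)}.
\end{align*}
Substituting $v_2$, $\tau$, $X$ and $|\Ric|^2=|E|^2+R^2/n$ yields \eqref{K4}.
\end{proof}

\begin{step}\label{st:n7}
Formula \eqref{Lambda1} holds for $n\geq7$.
\end{step}

\begin{proof}[Proof of Step \ref{st:n7}]
Let $W'_\ep:=\eta AU_\ep(\rho)$, with $\delta_0$ small enough. From $PA=PG=0$ we get $\operatorname{div}_g(A^2\rho^{1-n}\nabla\rho)=0$. This has two consequences.

First, $PW'_\ep=\lambda K^{-1}r^{-s}(W'_\ep)^{p-1}$ on $\BB_{\delta_0}$. Since $K-1=O(r^3)$ and $k>2$, Hardy's inequality shows, as in Step \ref{st:res}, that $(W'_\ep)$ is admissible with error $o(\ep^2)$.

Second, near $x_0$ the image of the measure $A^2|\nabla\rho|^2dv_g$ under $\rho$ is $|\sph^{n-1}|t^{n-1}dt$. Up to errors $O(\ep^{n-2})$, the quantities $Q(W'_\ep)$ and $F(W'_\ep)$ are the integrals of $U_\ep'(\rho)^2$ and $K\rho^{-s}U_\ep(\rho)^p$ against this measure. We have $\rho/r=1+O(r^2)$ and $\theta A^2|\nabla\rho|^2=1+O(r^2)$, and $K_3$ is odd. Therefore
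\[
Q(W'_\ep)=\lambda I+o(\ep^4),\qquad F(W'_\ep)=I+\overline{K_4}I_4\ep^4+o(\ep^4).
\]
So $D(W'_\ep)=e_4'\ep^4+o(\ep^4)$ with $e_4':=-(n-2)^2I_4\overline{K_4}$.

We apply Lemma \ref{lem:red} to the family $(W_\ep)$ and to the normalized functions $W'_{1/i}$. Since $w_i\to0$, we have $i\ep_i\to1$, and the lemma gives $e_4'\geq e_4$. Exchanging the two families gives $e_4=e_4'$. By \eqref{K4}, $e_4$ is a positive multiple $C_1$ of the last expression in \eqref{Lambda1}.
\end{proof}

\begin{step}
We prove Theorem \ref{th:nec}.
\end{step}

\begin{proof}
Formula \eqref{Lambda1} is now established in all dimensions. If $g$ has no extremal, then $B_*(g)=B_s(g)>0$ by Theorem \ref{th:known}. For $h\equiv B_*(g)$, inequality \eqref{opt} gives $D(W_\ep)\geq0$. By \eqref{expansion}, the first nonzero $\Lambda_j$, if there is one, is positive.
\end{proof}

\section{The round sphere: proof of Theorem \ref{th:sphere}}\label{sec:sphere}

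We take $h\equiv B_*(g_S)$. For $n=3$, the Green's function of $\Delta_{g_S}+\frac34$ is $(2\sin\frac r2)^{-1}$, which has zero mass, so $B_*(g_S)=\frac34$. For $n\geq4$, a direct computation gives
\[
B_*(g_S)=\frac{n(n-2)}4-\frac{k^2-1}3\sigma,\quad\text{where }\sigma:=\frac{s(n-2)}{2n-2-s}=\frac{2s}{p+2}\in(0,1).
\]

\begin{step}\label{st:radial}
Every radial $u\in H_1^2(\sph^n)$ satisfies
\begin{align}
Q(u)&\geq\mu_s\Big(\int_{\sph^3}|u|^p(\sin r)^{-s}\Big)^{2/p}&&\text{if }n=3,\label{S3}\\
D(u)&\geq\frac{\sigma(n-1)(n-3)}{60}\int_{\sph^n}r^2u^2&&\text{if }n\geq4.\label{Sn}
\end{align}
\end{step}

\begin{proof}[Proof of Step \ref{st:radial}]
By density, we assume that $u$ is smooth and vanishes near both poles. Let $\omega:=|\sph^{n-1}|$. Applied to $|y|^{-k}f(\log|y|)$, the Euclidean inequality reads
\begin{equation}\label{line}
\omega\int_\rr(f'^2+k^2f^2)\geq\mu_s\Big(\omega\int_\rr|f|^p\Big)^{2/p}.
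\end{equation}
Set $t:=\log\tan\frac r2$, $u=(\sin r)^{-k}v(t)$ and $q:=\frac{\sin r}r$. Then
\[
Q(u)=\omega\int(v'^2+Vv^2)\,dt,\qquad F(u)=\omega\int|v|^pq^s\,dt,
\]
where $V=k^2$ if $n=3$ and $V=k^2-\frac{k^2-1}3\sigma\sin^2r$ if $n\geq4$. So \eqref{S3} is \eqref{line}.

For $n\geq4$ we use a Liouville transformation. Let $\phi:=-\log q$, $z:=e^{\sigma\phi/2}$, $d\tau=z^{-2}dt$ and $v=zf(\tau)$, with $f$ extended by zero. Since $z^{p+2}q^s=1$, we get
\[
F(u)=\omega\int|f|^p\,d\tau,\qquad Q(u)=\omega\int(f_\tau^2+k^2f^2)\,d\tau+\omega\int\mathcal Hv^2\,dt,
\]
where
\[
\mathcal H:=V-\frac{z''}z-\frac{k^2}{z^4}=k^2(1-q^{2\sigma})-\frac{k^2-1}3\sigma\sin^2r-\frac\sigma2\phi''-\frac{\sigma^2}4\phi'^2.
\]
As $\partial_t=\sin r\,\partial_r$, we have $\phi'=q-\cos r$ and $2\phi''+\phi'^2=1-q^2+\sin^2r$. Using $1-q^{2\sigma}\geq\sigma(1-q^2)$ and $\sigma^2\leq\sigma$, we find
\[
\frac{\mathcal H}{\sin^2r}\geq\sigma\Big(k^2-\frac14\Big)\Big(\frac1{\sin^2r}-\frac1{r^2}-\frac13\Big)\geq\sigma\Big(k^2-\frac14\Big)\frac{r^2}{15}.
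\]
The last inequality holds because the Laurent series of $\sin^{-2}r$ has nonnegative coefficients. Together with \eqref{line}, this proves \eqref{Sn}.
\end{proof}

\begin{step}
We prove Theorem \ref{th:sphere}.
\end{step}

\begin{proof}
Let $u\not\equiv0$ and let $u^*$ be the symmetric decreasing rearrangement of $|u|$ about $x_0$. The P\'olya-Szeg\H o and Hardy-Littlewood inequalities give $D(u)\geq D(u^*)$, and $D(u^*)>0$ by Step \ref{st:radial}. Hence $B_s(g_S)=B_*(g_S)$ and there is no extremal.

The functions $W_\ep$ are radial by equivariance, and $W_\ep\geq cU_\ep$. For $n\geq4$, \eqref{Sn} gives
\[
D(W_\ep)\geq c\int_{\{r<1\}}r^2U_\ep^2\geq c'\kappa_1(\ep).
\]
For $n=3$, \eqref{S3} and the bound $(\sin r)^{-s}-r^{-s}\geq cr^{2-s}$ give
\[
D(W_\ep)\geq c\int_{\{r<1\}}r^{2-s}U_\ep^p\geq c'\kappa_1(\ep).
\]
So $\Lambda_1(g_S)>0$ by \eqref{expansion}. The statement on nearby metrics follows from Corollary \ref{cor:stab}.
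\end{proof}

\section{Proof of Theorem \ref{th:conv}}\label{sec:conv}

Assertion (b) follows from Theorem \ref{th:nec} and Corollary \ref{cor:stab}.

\begin{step}\label{st:a}
Assertions (a) and (c) hold.
\end{step}

\begin{proof}[Proof of Step \ref{st:a}]
Assume that $B:=B_s(g)=B_*(g)$ and that $g$ has an extremal $u$. We construct metrics arbitrarily close to $g$ with $B_s>B_*$. We take $h\equiv B$, $u\geq0$ and $F(u)=I$, so that $Pu=\lambda r^{-s}u^{p-1}$. By \cite{J1}, $u$ is positive and belongs to $C^{0,\gamma}(M)$ for all $\gamma<\min\{1,\nu\}$. We choose such a $\gamma$ with $\gamma>\nu/2$. Caccioppoli's inequality for $u-u(x_0)$ gives
\[
\int_{\BB_{2\delta}}|\nabla u|^2=O(\delta^{n-2+2\gamma}+\delta^{n-s+\gamma})=o(\delta^{n-s}).
\]

Write $g=dr^2+g_r$ near $x_0$. Let $\chi=\chi_0(r/\delta)$, where $\chi_0\in C_c^\infty((1,2))$ is nonnegative and nonzero. For $t\geq0$, set $g^t:=dr^2+(1+t\chi)g_r$, extended by $g$. The distance to $x_0$ does not depend on $t$. With $B$ and $u$ fixed,
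\[
\frac d{dt}\Big|_{t=0}D_{g^t}(u)\leq\frac{n-1}2\int_M\chi\Big(|\nabla u|^2+Bu^2-\frac{2\lambda}pr^{-s}u^p\Big)dv_g.
\]
This is negative for small $\delta$, because the last term is of exact order $\delta^{n-s}$. Hence $B_s(g^t)>B$ for small $t>0$.

It remains to check that $B_*(g^t)\leq B$. This is an equality for $n\geq4$. For $n=3$, let $P_t:=\Delta_{g^t}+B$, with Green's function $G_t$ and mass $m_t$, so that $m_0=0$. Take a cutoff $\zeta\in C_c^\infty(\BB_\delta)$ equal to $1$ near $x_0$, and set $f:=4\pi\delta_{x_0}-P_0(\zeta G_0)\in C_c^\infty(\BB_\delta)$. Then $G_t=\zeta G_0+P_t^{-1}f$, so $4\pi m_t=\int fG_t$. Therefore
\[
4\pi(m_t-m_0)=\int fP_t^{-1}f-\int fP_0^{-1}f\leq0,
\]
because $\int fP_t^{-1}f=\sup_w(2\int fw-Q_{g^t}(w))$ and $Q_{g^t}\geq Q_g$. So $B_*(g^t)\leq B$, and (a) is proved.

The function $B_s$ is a supremum of continuous functions of $g$, and $B_*$ is continuous. So the set $\mathcal C:=\{B_s=B_*\}=\{B_s\leq B_*\}$ is closed, and the complement of its boundary is open and dense. Metrics outside $\mathcal C$ have an extremal by Theorem \ref{th:known}, and metrics interior to $\mathcal C$ have none by (a). This proves (c).
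\end{proof}

To prove (d), we grow a small bulb at the antipode $x_1$ of $x_0$ in $\sph^n$. Let $\BB'_\delta$ be the round ball of radius $\delta$ centered at $x_1$. Take a smooth radial $\phi$ with $1\leq\phi\leq\delta^{-2/n}$, equal to $\delta^{-2/n}$ on $\BB'_{\delta/4}$ and to $1$ outside $\BB'_{\delta/2}$. For $t\in[0,1]$, set
\[
g^t:=(1+t(\phi-1))^2g_S.
\]
The $g^t$-volume of $\BB'_\delta$ is $O(\delta^{n-2})$. The distance to $x_0$ is uniformly bounded, and it is unchanged outside $\BB'_\delta$.

\begin{step}\label{st:bulb}
As $\delta\to0$, $B_*(g^t)\to B_*(g_S)$ and $\Lambda_1(g^t)\to\Lambda_1(g_S)$, uniformly in $t$.
\end{step}

\begin{proof}[Proof of Step \ref{st:bulb}]
Only $n\leq5$ needs an argument. Let $h\equiv B$, with $B$ in a compact subset of $(0,\infty)$, and let $G_t$ be the Green's function for $g^t$. Let $\tilde G$ be the continuous function that equals $G_0$ outside $\BB'_\delta$ and is constant inside. By the Cauchy-Schwarz inequality on $\BB'_\delta$,
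\[
\big|\langle(\Delta_{g^t}+B)(G_t-\tilde G),w\rangle\big|\leq C\delta^kQ_{g^t}(w)^{1/2}\quad\text{for all }w.
\]
So $Q_{g_S}(G_t-\tilde G)\leq Q_{g^t}(G_t-\tilde G)=O(\delta^{n-2})$. By elliptic regularity, $G_t-G_0\to0$ in $C^\infty_{loc}(\sph^n\setminus\{x_1\})$. Hence the masses converge, and so does $B_*$. This settles all cases except $n=3$, $s>1$.

In that case, the maximum principle bounds $G_t$ uniformly on the hemisphere centered at $x_1$, and \eqref{Gamma3} is uniform near $x_0$. Since the volume of $\BB'_\delta$ tends to $0$, the renormalized integral in \eqref{Lambda1} converges by dominated convergence.
\end{proof}

\begin{step}\label{st:d}
Assertion (d) holds.
\end{step}

\begin{proof}[Proof of Step \ref{st:d}]
Let $w\in C_c^\infty(\BB'_\delta)$ be a standard cutoff equal to $1$ on $\BB'_{\delta/2}$. For the data $(g^1,B_*(g^1))$ we have $Q(w)\leq C\delta^{n-2}$ and $F(w)\geq c\delta^{n-2}$. Since $p>2$, $D(w)<0$ for small $\delta$. So we can fix $\delta$ such that $B_s(g^1)>B_*(g^1)$ and, by Step \ref{st:bulb}, $\Lambda_1(g^t)>0$ for all $t$.

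By (b), the set of $t$ for which $g^t$ has no extremal is open in $[0,1]$. It contains $0$ by Theorem \ref{th:sphere}, and it does not contain $1$ by Theorem \ref{th:known}. Let $t_*>0$ be the least element of its complement. Then $g^{t_*}$ has an extremal. Since $g^t\in\mathcal C$ for $t<t_*$ and $\mathcal C$ is closed, $B_s(g^{t_*})=B_*(g^{t_*})$.
\end{proof}

\section{Proof of Theorem \ref{th:germ}}\label{sec:germ}

The conditions are necessary by Theorem \ref{th:nec}. In particular, for $n=3$ and $s\leq1$, that theorem gives $0<B_*(g)\leq c_{3,s}R$. We now prove that they are sufficient.

\begin{step}\label{st:germ3}
The condition is sufficient when $n=3$.
\end{step}

\begin{proof}[Proof of Step \ref{st:germ3}]
Having an extremal is invariant under scaling of the metric. So, if $s\leq1$, we may assume that $R=6$. We write $g_0$ and $g_S$ in normal coordinates. Let $\chi$ be a radial cutoff with values in $[0,1]$, equal to $1$ near $0$. For large $i$, define on $\sph^3$
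\[
g_i:=\chi(ix)g_0+(1-\chi(ix))g_S.
\]
The Gauss lemma is a linear condition on the metric, so the coordinates $x$ are normal for $g_i$. Since $g_0-g_S=O(r^2)$, the sequence is bounded in $C^2$ and converges to $g_S$ in $C^1$. Up to $O(r^4)$, $\theta$ is an affine function of the metric, so \eqref{theta3} holds uniformly when $R=6$. Thus $g_i\to g_S$ tamely. By Theorem \ref{th:sphere} and Corollary \ref{cor:stab}, $g_i$ has no extremal for large $i$.
\end{proof}

Let now $n\geq4$ and $B:=c_{n,s}R>0$. We extend the germ to a metric $g_0$ on the prescribed manifold $M$. Unless stated otherwise, norms, balls and integrals refer to $g_0$, and $D_h$ is the functional $D$ for the data $(g_0,h)$.

\begin{step}\label{st:h}
There is a smooth $h$, equal to $B$ near $x_0$, such that $\Delta_{g_0}+h$ is coercive and $(\Lambda_1,\dots,\Lambda_N)\succ0$ for the data $(g_0,h)$.
\end{step}

\begin{proof}[Proof of Step \ref{st:h}]
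Let $G$ be the Green's function of $\Delta_{g_0}+B$, with mass $m$. Let $A$ be a smooth solution of $(\Delta_{g_0}+B)A=0$ near $x_0$ with $A(x_0)=1$. Given $t>0$, choose a positive $G'\in C^\infty(M\setminus\{x_0\})$ equal to $G-tA$ near $x_0$, and set $h:=-\Delta_{g_0}G'/G'$. Then $h=B$ near $x_0$, and $(\Delta_{g_0}+h)G'$ is a positive multiple of $\delta_{x_0}$. Pairing with the first eigenfunction shows that $\Delta_{g_0}+h$ is coercive. Its mass is $m-t$. By Proposition \ref{prop:exp}, $\Lambda_N>0$ for large $t$, while $\Lambda_1,\dots,\Lambda_{N-1}$ are those of the germ.
\end{proof}

\begin{step}\label{st:robust}
For small $\delta$ and $\Omega:=M\setminus\overline{\BB_\delta}$, there are $c,L_1>0$ such that
\begin{equation}\label{robust}
D_B(v)+L_1\int_\Omega v^2>c\|v\|_{H_1^2(\Omega)}^2\quad\text{for all }v\in H_1^2(M)\setminus\{0\}.
\end{equation}
\end{step}

\begin{proof}[Proof of Step \ref{st:robust}]
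For small $\delta$, we have $h=B$ on $\BB_\delta$, and $D_h(v)>0$ for every nonzero $v$ vanishing on $\Omega$. Otherwise we would get a concentrating sequence with $D_h\leq0$, which contradicts Corollary \ref{cor:conc}.

Fix such a $\delta$. If \eqref{robust} fails, there are $v_i\geq0$ with $F(v_i)=I$ and
\[
D_B(v_i)+i\int_\Omega v_i^2\leq\frac1i\|v_i\|_{H_1^2(\Omega)}^2.
\]
Then $(v_i)$ is bounded, $v_i\to0$ in $L^2(\Omega)$, and $D_h(v_i)\leq\frac1i\|v_i\|_{H_1^2(\Omega)}^2$ for large $i$. By Lemma \ref{lem:lsc} and the choice of $\delta$, $v_i\rightharpoonup0$. So $(v_i)$ is concentrating for $(g_0,h)$, which again contradicts Corollary \ref{cor:conc}.
\end{proof}

We fix $\delta$ so small that, in addition, $2\delta$ is less than the injectivity radius and $\Delta_{g_0}r\leq0$ on $\BB_{2\delta}$. We now produce the term $L_1\int_\Omega v^2$ by a conformal change on $\Omega$. For large $T$, choose $a\in C_c^\infty((\delta,2T^2))$ with $0\leq a\leq T$ and $a'\geq-2/T$, nondecreasing on $[\delta,\delta+1/T]$ and equal to $T$ on $[\delta+1/T,T^2]$. Define
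\[
\phi:=\exp\int_0^\tau a,\qquad r=\int_0^\tau\phi^{-1}.
\]
At $\tau=2T^2$ we have $r=\delta+O(1/T)<2\delta$. So $\phi$, viewed as a function of $r$ and extended by a constant, is smooth on $M$. We set $g:=\phi^2g_0$. Then $g=g_0$ on $\BB_\delta$. Moreover $d_g(\cdot,x_0)=\tau$ where $\tau\leq2T^2$, and $d_g(\cdot,x_0)\geq2T^2$ elsewhere.

\begin{step}\label{st:final}
For large $T$, the metric $g$ has no extremal.
\end{step}

\begin{proof}[Proof of Step \ref{st:final}]
We use the data $(g,B)$. For $u\not\equiv0$, let $v:=\phi^ku$, and let $\varpi:=\phi/d_g(\cdot,x_0)$. Then
\[
Q_g(u)=\int_M(|\nabla v|^2+\hat hv^2),\qquad F_g(u)=\int_M|v|^p\varpi^s,
\]
where
\[
\hat h:=B\phi^2-\phi^{-k}\Delta_{g_0}\phi^k\geq\phi^2\big(B+ka'+k(k+1)a^2\big).
\]
On $\BB_\delta$ we have $\hat h=B$ and $\varpi=1/r$. On $\Omega$, H\"older's inequality gives
\[
\int_\Omega|v|^p\varpi^s\leq\Big(\int_\Omega\varpi^2v^2\Big)^{s/2}\Big(\int_\Omega|v|^{\frac{2n}{n-2}}\Big)^{\nu/2}.
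\]
By the inequalities of Sobolev and Young, there is $L_2$, independent of $T$, such that
\[
\mu_s\Big(\int_\Omega|v|^p\varpi^s\Big)^{2/p}\leq\frac c2\|v\|_{H_1^2(\Omega)}^2+L_2\int_\Omega\varpi^2v^2.
\]
With \eqref{robust} and the subadditivity of $t^{2/p}$, we obtain
\begin{equation}\label{last}
D_g(u)>\frac c2\|v\|_{H_1^2(\Omega)}^2+\int_\Omega Sv^2,\quad\text{where }S:=\hat h-B-L_1-L_2\varpi^2.
\end{equation}

We examine $S$ in three regions, for large $T$.
\begin{itemize}
\item Where $\delta+1/T\leq\tau\leq T^2$, we have $\hat h\geq k(k+1)T^2\phi^2$ and $\varpi\leq\phi/\delta$, so $S\geq0$.
\item Beyond this region, we have $\hat h\geq B\phi^2/2$, $\varpi\leq\phi/T^2$ and $\phi\geq T$, so $S\geq0$.
\item In the layer $\delta<\tau<\delta+1/T$, we have $\phi\leq e$, so $S\geq-C$ with $C$ independent of $T$. This layer has volume $O(1/T)$.
\end{itemize}
By the inequalities of H\"older and Sobolev, $\int_\Omega Sv^2\geq-CT^{-2/n}\|v\|_{H_1^2(\Omega)}^2$. For large $T$, \eqref{last} then gives $D_g(u)>0$ for all $u\not\equiv0$. Since $B=B_*(g)\leq B_s(g)$, we conclude that $B_s(g)=B$ and that $g$ has no extremal. This proves Step \ref{st:final} and Theorem \ref{th:germ}.
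\end{proof}

\end{document}
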